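# A short proof of parallel approximate shortest paths in near-linear work

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that a $(1+\varepsilon)$-approximate shortest-path tree of an undirected graph can be computed in near-linear work and polylogarithmic depth. We give a self-contained proof in four short lemmas. The main new ingredient is a closed formula that turns least-element lists into a linear approximator of transshipment cost. The proof uses no geometric embedding, spanner, low-diameter decomposition or distance scales, and the algorithm never calls itself.

## 1. Introduction

**Theorem 1** (Li [14, Theorem 1.1]). *There is a randomized PRAM algorithm with the following guarantee. It is given a connected undirected graph with $n$ vertices, $m$ edges and arbitrary nonnegative weights, a source $s$, and $\varepsilon\in(0,1]$. With high probability it computes a spanning tree that preserves every distance from $s$ up to a factor $1+\varepsilon$. It uses $m\,\mathrm{polylog}(n)\,\varepsilon^{-2}$ work and $\mathrm{polylog}(n)\,\varepsilon^{-2}$ depth.*

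### Previous proofs

Cohen [6] obtained polylogarithmic depth with $m^{1+c}$ work for any constant $c>0$. Three approaches achieve near-linear work. All of them build a crude linear approximator of transshipment cost, boost it by Sherman's method [18], and round the resulting flow.

- **Li [14]** builds the approximator from Bourgain's embedding and shifted grids. The embedding itself needs shortest paths, so the whole algorithm recurses on sparsified graphs. Rounding is a second recursion, analyzed by random walks.
- **Andoni, Stein and Zhong [2]**, independently, use a low-hop emulator, Bourgain's embedding, a compressed preconditioner and recursive random-walk rounding. They obtain an $s$–$t$ path. Zhong [19] extended this to trees.
- **Rozhoň, Grunau, Haeupler, Zuzic and Li [17]** give the simplest previous proof I know, which is also deterministic. They cycle through neighborhood covers, oblivious routing, transshipment and shortest paths, once per distance scale. The covers come from a separate paper [16], boosting is a black box, and rounding uses Eulerian orientations.

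Individual components have been simplified or improved. Zuzic [20] simplified boosting. Fox [8] gave a simpler sequential approximator, using distance oracles on a sequence of minors. Kyng, Probst Gutenberg and Rieder [13] obtained optimal oblivious routings from random shifts, but their parallel construction calls approximate shortest paths. Grunau, Kyng and Zuzic [10] improved the dependence on $\varepsilon$ for transshipment.

### What is new

The theorem is Li's; the contribution is the proof. It is a single chain:

$$\text{least-element lists}\ \to\ \text{cost approximator}\ \to\ \text{flow}\ \to\ \text{tree}.$$

1. **The approximator is one formula, (2).** It is verified by two telescoping sums and the quotient rule. It replaces the embeddings and grids of [2, 14] and the covers of [17], and it is independent of the aspect ratio.
2. **The circular dependence on shortest paths disappears.** The formula needs only Lipschitz upper bounds on distances, which need not form a metric. Such bounds lift directly through the graph coarsening of [2], so its emulator is also unnecessary.
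3. **Rounding accepts any flow.** The flow may be fractional, contain cycles and miss its demands slightly. No repair, integrality argument or further flow computation is needed.

The only parallel primitives used for Theorem 1 are sorting and prefix sums or minima. Unlike [17], the algorithm is randomized, and I do not optimize logarithmic factors.

### Borrowed ideas

Least-element lists are due to Cohen [5], and Friedrichs and Lenzen [9] propagate and filter them in parallel. Product-form routings between consecutive scales appear in [8, 17]. The coarse graph, its stretch argument and its size schedule are from [2], and the lift is a form of McShane's extension [15]. Section 5 is Sherman's boosting [18, 20] by multiplicative weights [3].

The splicing in Section 6 is modelled on the flow shortcutting of Agarwal et al. [1]. Undoing shortcuts is familiar from path-reporting hopsets [7]. Section 7 uses the outer loop of Becker et al. [4] and a weight perturbation in the spirit of Klein and Subramanian [12]. Everything that Theorem 1 needs from these sources is proved below.

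## 2. Notation

Arithmetic has unit cost, as in [14]. The notation $\tilde O$ hides powers of $\log n$, and "w.h.p." means with probability $1-n^{-c}$ for any chosen constant $c$. We assume that $n\ge2$ and that $G=(V,E,w)$ is simple and connected. Weights are positive until Section 7, and $d$ denotes distance in $G$.

For $\phi:V\to\mathbb R$ let $\operatorname{Lip}\phi=\max_{uv\in E}|\phi(u)-\phi(v)|/w_{uv}$. We call $\phi$ *$K$-Lipschitz* if $\operatorname{Lip}\phi\le K$, or equivalently if $|\phi(u)-\phi(v)|\le Kd(u,v)$ for all $u,v$. A minimum of $K$-Lipschitz functions is $K$-Lipschitz.

A *demand* is a vector $b\in\mathbb R^V$ with sum zero. Its norm is
$$\|b\|=\max\{\langle b,\phi\rangle:\operatorname{Lip}\phi\le1\}.$$

Each edge gives two opposite *arcs*. A *flow* assigns a number $f_a\ge0$ to each arc $a$. Its cost is $\operatorname{cost}(f)=\sum_a f_aw_a$, and $\partial f(v)$ is the outflow minus the inflow at $v$. We have
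$$\langle\partial f,\phi\rangle=\sum_{a=(u,v)}f_a\,(\phi(u)-\phi(v)),\qquad\text{hence}\qquad\|\partial f\|\le\operatorname{cost}(f).\tag{1}$$

A *$K$-proxy*, for $K\ge1$, is a function $\rho:V\times V\to\mathbb R$ such that for every vertex $c$,
$$\rho(c,c)=0,\qquad \rho(c,\cdot)\ge d(c,\cdot),\qquad \rho(c,\cdot)\text{ is $K$-Lipschitz}.$$
Given a linear order on $V$, the *least-element list* of $v$ is
$$L(v)=\{c:\ \rho(c,v)<\rho(c',v)\text{ for all }c'\text{ before }c\}.$$
Each $c\in L(v)$ is stored with its value $\rho(c,v)$. The full proxy is never stored.

## 3. From lists to a cost approximator

**Lemma 2.** *Suppose we are given the lists of a $K$-proxy, each of length at most $\ell$. Let $\alpha=12K\ell^2$. In $\tilde O(n\ell^2)$ work and $\tilde O(1)$ depth we can compute a matrix $R$, with columns indexed by $V$ and at most $\ell^2/2$ nonzeros per column, such that:*

- *(a) $R^\top y$ is $\alpha$-Lipschitz whenever $\|y\|_\infty\le1$;*
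- *(b) $\|b\|\le\|Rb\|_1\le\alpha\|b\|$ for every demand $b$.*

*Proof.* Number the vertices $1,\dots,n$ in the given order. Put $g_0=\infty$ and $g_j(v)=\min_{c\le j}\rho(c,v)$. For $j\ge1$:

- $g_j$ is $K$-Lipschitz;
- $g_j(v)=0$ exactly when $j\ge v$;
- $g_j(v)<g_{j-1}(v)$ exactly when $j\in L(v)$, and then $g_j(v)=\rho(j,v)\ge d(j,v)$.

For $i<j$ define
$$P_{ij}(v)=\Big(\frac1{g_i(v)}-\frac1{g_{i-1}(v)}\Big)\big(g_{j-1}(v)-g_j(v)\big)\tag{2}$$
if $j\le v$, and $P_{ij}(v)=0$ otherwise. This is nonzero exactly when $i,j\in L(v)$, and it can be read off the list of $v$.

For each function $P_{ij}$ that is not identically zero, give $R$ the row
$$\lambda_{ij}P_{ij},\qquad\text{where }\lambda_{ij}=2\min\{g_i(v):P_{ij}(v)\ne0\}.$$
Sorting the nonzero entries by $(i,j)$ computes $R$.

(For intuition, keep each $j\in L(v)$ independently with probability $1-g_j(v)/g_{j-1}(v)$, and visit the kept vertices in decreasing order. Then $P_{ij}(v)$ is the probability of a step from $j$ to $i$.)

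**Lower bound.** Fix $v\neq1$, and send $P_{ij}(v)$ units from $j$ to $i$ for all $i<j$. Omitting the argument $v$, telescoping gives
$$\sum_{i<j}P_{ij}=1-\frac{g_j}{g_{j-1}}\quad(1<j\le v),\qquad\quad\sum_{j>i}P_{ij}=1-\frac{g_i}{g_{i-1}}\quad(1\le i<v).$$
So one unit leaves $v$, one unit enters vertex $1$, and all other vertices are balanced. Hence for every $\phi$,
$$\phi(v)-\phi(1)=\sum_{i<j}P_{ij}(v)\,(\phi(j)-\phi(i)).$$
This also holds trivially for $v=1$.

If $P_{ij}(v)\ne0$, then $d(i,j)\le g_i(v)+g_j(v)\le2g_i(v)$. Thus $d(i,j)\le\lambda_{ij}$ for every row. For a demand $b$ and a 1-Lipschitz $\phi$ we get
$$\langle b,\phi\rangle=\sum_{\text{rows }ij}(\phi(j)-\phi(i))\,\langle b,P_{ij}\rangle\le\sum_{\text{rows }ij}\lambda_{ij}\,|\langle b,P_{ij}\rangle|=\|Rb\|_1 .$$

**Upper bound.** Fix a row and let $x=g_{j-1}-g_j$, which is $2K$-Lipschitz. Then $P_{ij}=x/g_i-x/g_{i-1}$, where $0/0=0$ and the second term is absent if $i=1$.

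Let $g$ be either denominator and put $z=x/g$. Since $0\le x\le g$, we have $0\le z\le1$ and $x=zg$. For all $u,v$,
$$g(u)\,|z(u)-z(v)|=\big|x(u)-x(v)+z(v)\,(g(v)-g(u))\big|\le3Kd(u,v).$$
Both denominators are at least $g_i$, so
$$g_i(u)\,|P_{ij}(u)-P_{ij}(v)|\le6Kd(u,v).$$
If $P_{ij}(u)\ne P_{ij}(v)$, we may assume by symmetry that $P_{ij}(u)\ne0$, and then $\lambda_{ij}\le2g_i(u)$. Thus every row is $12K$-Lipschitz.

At most $\ell^2$ rows are nonzero at $u$ or at $v$, which proves (a). Finally, (a) gives $\|Rb\|_1=\langle b,R^\top\operatorname{sign}(Rb)\rangle\le\alpha\|b\|$. ∎

## 4. Computing the lists

**Lemma 3.** *In $\tilde O(m)$ work and $\tilde O(1)$ depth we can compute, w.h.p., an order on $V$ and the lists of an $\tilde O(1)$-proxy, each of length $O(\log^2n)$.*

*Proof.* Order $V$ uniformly at random by sorting random keys. Steps 1–3 reduce the problem to a smaller graph, and Step 4 iterates the reduction.

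**Step 1: nearest neighbors.** For each $v$, rank all vertices by distance from $v$. Break ties by input names, not by the random order. Let $N(v)$ be the first $k$ vertices in this ranking, for a parameter $k$.

Suppose $x\in N(v)$ and $u$ lies on a shortest $v$–$x$ path. Then $u\in N(v)$. Also $x\in N(u)$, because any vertex that outranks $x$ for $u$ also outranks it for $v$.

This allows repeated squaring. Each $v$ keeps a table of entries (endpoint, walk length), initially for itself and its neighbors. A table is always trimmed to the best entry per endpoint, and then to its best $k$ entries. In one round, $v$ extends each of its entries, say with endpoint $u$, by each entry in the table of $u$.

Entries never underestimate distances, so an exact entry for a member of $N(v)$ is never trimmed. By induction, after $t$ rounds the table is exact for each $x\in N(v)$ that has a shortest path of at most $2^t$ edges. So all sets $N(v)$, with their distances, take $\tilde O(|E|+|V|k^2)$ work and $\tilde O(1)$ depth.

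**Step 2: the coarse graph.** Let $S$ be an initial segment of the order that meets every $N(v)$. Let $q(v)$ be the first vertex of $S$ in the ranking of $v$, and let $r(v)=d(v,q(v))=d(v,S)$. The function $r$ is 1-Lipschitz, and $d(u,v)\ge r(v)$ whenever $u\notin N(v)$.

Define a graph $H$ on $S$ with the following edges, omitting loops:

- for each $uv\in E$, an edge $q(u)q(v)$ of weight $r(u)+w_{uv}+r(v)$;
- for each $v$ and $u\in N(v)$, an edge $q(u)q(v)$ of weight $r(u)+d(u,v)+r(v)$.

Then $H$ is connected and $d_H\ge d$ on $S$. We claim that
$$d_H(q(u),q(v))\le12\,d(u,v)\qquad\text{whenever }u\notin N(v).\tag{3}$$

Follow a shortest path from $v$ to $u$, starting at $x=v$. While $u\notin N(x)$, let $x'$ be the first later vertex outside $N(x)$, let $y$ be its predecessor, and put $\Delta=d(x,x')$. Then $r(x)\le\Delta$, so $r(y),r(x')\le2\Delta$. The walk $q(x),q(y),q(x')$ in $H$ therefore has length at most
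$$\Delta+r(x)+2r(y)+r(x')\le8\Delta.$$
Move to $x'$ and repeat. These moves cost at most $8d(u,v)$ in total.

Once $u\in N(x)$, one more edge reaches $q(u)$. Its weight is $r(x)+d(x,u)+r(u)\le2r(v)+2d(u,v)\le4d(u,v)$. This proves (3).

**Step 3: lifting.** Given a $K$-proxy $\rho_H$ for $H$, define
$$\rho(c,v)=\begin{cases}r(v)+\min_{u\in V}\big[\rho_H(c,q(u))+12K\,d(u,v)\big]&c\in S,\\ d(c,v)&c\notin S.\end{cases}\tag{4}$$
Each $\rho(c,\cdot)$ is $13K$-Lipschitz and vanishes at $c$. For $c\in S$ and any $u$,
$$d(c,v)\le d(c,q(u))+r(u)+d(u,v)\le\rho_H(c,q(u))+r(v)+2d(u,v).$$
So $\rho$ is a $13K$-proxy for $G$.

By (3) and the Lipschitz property of $\rho_H$, no $u\notin N(v)$ does better in (4) than $u=v$. The minimum is therefore attained in $N(v)$. Now let $c\in L(v)$.

- If $c\in S$, take a minimizer $u\in N(v)$. Then $c\in L_H(q(u))$, since an earlier vertex that is at least as good at $q(u)$ would be at least as good at $v$.
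- If $c\notin S$, then $q(v)$ precedes $c$. Hence $d(c,v)<\rho(q(v),v)=r(v)$, and so $c\in N(v)$.

Accordingly, form the candidates
$$\big(c,\ r(v)+\rho_H(c,q(u))+12Kd(u,v)\big)\quad\text{for }u\in N(v),\ c\in L_H(q(u)),$$
together with $(c,d(c,v))$ for $c\in N(v)\setminus S$. No candidate underestimates $\rho(c,v)$, and every member of $L(v)$ occurs with its exact value. Sorting the candidates lexicographically and keeping the strict prefix minima of the values thus yields $L(v)$. If the lists of $H$ have length $\tilde O(1)$, this takes $\tilde O(|V|k)$ work and $\tilde O(1)$ depth.

**Step 4: iteration.** Put $x_i=2n\cdot2^{-(3/2)^i}$ and $n_i=\lceil x_i\rceil$. Let $h=O(\log\log n)$ be the first index with $n_h=1$, and let $V_i$ consist of the first $n_i$ vertices. Starting from $G_0=G$, obtain $G_{i+1}$ from $G_i$ by Steps 1 and 2, with
$$S=V_{i+1},\qquad k=k_i=\min\{n_i,\lceil C(n_i/n_{i+1})\ln n\rceil\},$$
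where $C$ is a large constant. Then lift the trivial 1-proxy of the one-vertex graph $G_h$ back to $G$. The result is a $13^h$-proxy, and $13^h=\tilde O(1)$. Three things remain to check.

*The set $S$ meets every $N(v)$.* Given the sets $V_0,\dots,V_i$, the graph $G_i$ is fixed and $V_{i+1}$ is a uniform $n_{i+1}$-subset of $V_i$. It misses a given $N(v)$ with probability at most $(1-k_i/n_i)^{n_{i+1}}\le n^{-C}$. Take a union bound.

*The lists are short.* Given all the sets $V_i$, all the proxies are fixed, and each of the blocks $V_h,\ V_{h-1}\setminus V_h,\dots,V_0\setminus V_1$ is uniformly ordered. A list member is a strict prefix minimum within its block. Breaking ties in a fixed way can only add such minima.

In a random order of $t\le n$ distinct numbers, the events "the $j$th is a prefix minimum" are independent, with probabilities $1/j$. Their number $X$ satisfies $\mathbb E\,2^X=\prod_{j\le t}(1+1/j)=t+1$, so $X=O(\log n)$ w.h.p. Hence w.h.p. every list at every level has length $O((h+1)\log n)$.

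*The work is small.* For $i<h$ we have $n_i^3/n_{i+1}^2\le8x_i^3/x_{i+1}^2=16n$, so $n_ik_i^2=\tilde O(n)$. Each level adds at most $n_ik_i$ edges. So each level takes $\tilde O(m)$ work and $\tilde O(1)$ depth. ∎

Lemmas 2 and 3 together give $R$ with $\tilde O(1)$ nonzeros per column and with a bound $\alpha=\tilde O(1)$ that depends only on $n$.

## 5. From the approximator to a flow

**Lemma 4.** *Given $R$ as in Lemma 2, a demand $b$, a number $\delta\in(0,\frac12]$ and an integer $T\ge1$, we can compute a flow $f$ and a 1-Lipschitz $\phi$ with*
$$\operatorname{cost}(f)\le\langle b,\phi\rangle+\delta\|b\|,\qquad\|b-\partial f\|\le\delta^T\|b\|.$$
*This takes $O(T\alpha^4\delta^{-2}\log n)$ rounds. Each round has depth $\tilde O(1)$ and consists of one product with $R$, one with $R^\top$, and $O(m)$ further work.*

*Proof.* Assume $b\ne0$. Define the convex function $\Phi(f)=\operatorname{cost}(f)+2\|b-\partial f\|$. We first find $f$ and a 1-Lipschitz $\phi$ with
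$$\Phi(f)\le\langle b,\phi\rangle+\delta\|b\|.\tag{5}$$

Put $B=\|Rb\|_1$, $\theta=\delta/\alpha$, $\eta=\theta/(18\alpha^2)$ and $J=\lceil2\ln(2m+1)/(\eta\theta)\rceil$. Run multiplicative weights with one expert per arc and one idle expert, all of initial weight 1. In round $t=1,\dots,J$, let $p_t$ be the normalized weights and set
$$f_t(a)=B\,p_t(a)/w_a,\qquad\psi_t=2R^\top\operatorname{sign}\big(R(b-\partial f_t)\big).$$
The arc $a=(u,v)$ gains $\gamma_t(a)=(\psi_t(u)-\psi_t(v))/w_a-1$, and the idle expert gains $0$. Multiply the weight of each expert $a$ by $1+\eta\gamma_t(a)$.

By Lemma 2(a), all gains have absolute value at most $3\alpha$. Compare one expert's final weight with the total weight, using $z-z^2\le\ln(1+z)\le z$ for $|z|\le\frac12$. For every expert $a$ this gives
$$\frac1J\sum_t\gamma_t(a)-\frac1J\sum_t\langle p_t,\gamma_t\rangle\le\frac{\ln(2m+1)}{\eta J}+9\alpha^2\eta\le\theta.$$
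By (1) and Lemma 2(b),
$$B\langle p_t,\gamma_t\rangle=\langle\partial f_t,\psi_t\rangle-\operatorname{cost}(f_t)\le\langle b,\psi_t\rangle-\Phi(f_t).$$

Let $f$ and $\psi$ be the averages of the $f_t$ and the $\psi_t$. Put $\Lambda=\max\{1,\operatorname{Lip}\psi\}$ and $\phi=\psi/\Lambda$. The best expert has average gain $\Lambda-1$, so the last two displays and convexity give
$$\Phi(f)\le\Lambda\langle b,\phi\rangle-(\Lambda-1)B+\theta B.$$
Since $\langle b,\phi\rangle\le\|b\|\le B$ and $\theta B\le\delta\|b\|$, this proves (5).

By (1), $\Phi(f)\ge\|b\|+\|b-\partial f\|$. So (5) forces $\|b-\partial f\|\le\delta\|b\|$.

Now apply the same procedure to the residual $b'=b-\partial f$. It gives a flow $f'$ with $\operatorname{cost}(f')+2\|b'-\partial f'\|\le(1+\delta)\|b'\|\le2\|b'\|$. Replacing $f$ by $f+f'$ therefore does not increase $\Phi$, and it multiplies the norm of the residual by at most $\delta$. Do this $T-1$ times, keeping the first $\phi$. ∎

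## 6. From a flow to distance labels

Write $d(v)=d(s,v)$. Suppose we have a function $D\ge d$ with $D(s)=0$, and a number $M$ such that
$$D(u)+D(v)\le M\,w_{uv}\qquad\text{for every edge }uv.\tag{6}$$

Given labels $U:V\to\mathbb R$, an arc $a=(v,u)$ *supports* $v$ if $U(v)\ge w_a+U(u)$. Call $U$ *valid* if $d\le U\le D$ and every $v$ with $U(v)<D(v)$ is supported by an arc of $G$. In particular, $D$ is valid.

**Lemma 5.** *Let $U$ be valid, let $b$ be a demand that is nonnegative outside $s$, let $f$ be any flow, and let $T\ge1$ be an integer. In $\tilde O(Tm)$ work and $\tilde O(T)$ depth we can compute random valid labels $U'\le U$ with*
$$\mathbb E\,\langle b,U'\rangle\le\big(1+M(3/4)^T\big)\operatorname{cost}(f)+2M\|b-\partial f\|.$$

*Proof.* We shortcut the flow $T$ times and then undo the shortcuts by Bellman–Ford steps. Parallel arcs are allowed. The weight of each arc will be the length of a walk in $G$ between its ends.

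**Splicing.** In one round, color each arc red or blue independently and uniformly. Assign a red arc to its head and a blue arc to its tail.

At each vertex $v$, lay out the red incoming arcs as consecutive intervals of $[0,X)$, with lengths equal to their flows. Lay out the blue outgoing arcs likewise in $[0,Y)$. The right endpoints cut $[0,\max(X,Y))$ into pieces. Replace the arcs assigned to $v$ by one arc per piece, carrying flow equal to the length of the piece:

- a piece covered by both $(u,v)$ and $(v,x)$ becomes an arc $(u,x)$, whose weight is the sum of their weights;
- a piece covered by only one arc becomes a copy of that arc.

Finally, delete all loops. A round needs only sorting and prefix sums. It preserves $\partial f$ and does not increase the cost. It also does not increase the number of arcs, because each old arc contributes one right endpoint.

Let $\mathrm{in}(v)$ and $\mathrm{out}(v)$ be the current inflow and outflow, and let $\tau(v)$ be their minimum. Splicing at $v$ lowers both by $\min(X,Y)$. Splicing elsewhere changes neither, and deleting loops can only lower them.

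There are no loops at the start of a round, so $X$ and $Y$ are independent. Their means are $\mathrm{in}(v)/2$ and $\mathrm{out}(v)/2$. If $\tau(v)>0$, then
$$\mathbb E\min(X,Y)\ge\frac{\mathbb E[XY]}{\max\{\mathrm{in}(v),\mathrm{out}(v)\}}=\frac{\tau(v)}4.$$
Initially $\sum_v\tau(v)D(v)\le M\operatorname{cost}(f)$, by (6). So after $T$ rounds,
$$\mathbb E\sum_v\tau(v)D(v)\le M(3/4)^T\operatorname{cost}(f).\tag{7}$$

**Undoing.** Let $F_t$ be the set of arcs after $t$ rounds, so that $F_0$ consists of arcs of $G$. To *relax* $F_t$, replace every label $U(v)$ simultaneously by the minimum of $U(v)$ and all values $w_a+U(u)$ with $a=(v,u)\in F_t$. Relax $F_T,F_{T-1},\dots,F_0$ in this order, and call the result $U'$. Labels never increase and never fall below $d$.

We claim that after relaxing $F_t$, every $v$ with label below $D(v)$ is supported by an arc of $F_t$ or of $G$. If the label of $v$ has just dropped, the arc responsible supports it. Otherwise its previous supporting arc still supports it.

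The only case left to check is that this previous arc was spliced from two arcs $a=(v,x)$ and $a'=(x,u)$ of $F_t$. Then
$$U_{\rm new}(v)=U_{\rm old}(v)\ge w_a+w_{a'}+U_{\rm old}(u)\ge w_a+U_{\rm new}(x),$$
so $a$ supports $v$. This proves the claim, and the case $t=0$ shows that $U'$ is valid.

**The bound.** From now on, $\mathrm{in}$, $\mathrm{out}$ and $\tau$ refer to the final flow. The first relaxation ensures $U'(v)\le w_a+D(u)$ for every $a=(v,u)\in F_T$. Multiplying by the flow on $a$ and summing gives
$$\sum_v\mathrm{out}(v)\,U'(v)\le\operatorname{cost}(f)+\sum_v\mathrm{in}(v)\,D(v).$$

Let $e=b-\partial f$, so that $\mathrm{out}-\mathrm{in}=b-e$. For $v\ne s$ we have $b(v)\le\mathrm{out}(v)+|e(v)|$. Since $b(v)\ge0$, we also have $\mathrm{in}(v)\le\tau(v)+|e(v)|$. As $U'(s)=D(s)=0$, it follows that
$$\langle b,U'\rangle\le\operatorname{cost}(f)+\sum_v\tau(v)D(v)+2\sum_v|e(v)|D(v).$$
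By (6), the function $v\mapsto\operatorname{sign}(e(v))D(v)$ is $M$-Lipschitz, so $\sum_v|e(v)|D(v)\le M\|e\|$. Now apply (7). ∎

## 7. Proof of Theorem 1

If $\varepsilon<1/n$, run Dijkstra's algorithm sequentially in time $O(n^2)=O(\varepsilon^{-2})$. Otherwise put $\delta=\varepsilon/12$.

**Preparing the weights.** Let $\omega$ be the least positive input weight, or $1$ if there is none. Replace each zero weight by $\delta\omega/n$. Call the new weights $w^0$ and the new distances from $s$ $d_0$. Each distance has grown by at most $\delta\omega$.

Compute an approximator $R_0$ for $w^0$ by Lemmas 2 and 3, and set
$$D(v)=4\|R_0(\mathbf 1_v-\mathbf 1_s)\|_1,\qquad M=\frac{8\alpha n}{\delta},\qquad w_{uv}=w^0_{uv}+\frac{D(u)+D(v)}M .$$
Under $w^0$ the demand $\mathbf 1_v-\mathbf 1_s$ has norm $d_0(v)$, so $4d_0\le D\le4\alpha d_0$.

Every vertex $u$ on a $w^0$-shortest path from $s$ to $v$ has $D(u)\le4\alpha d_0(v)$. So passing from $w^0$ to $w$ lengthens that path by at most $\delta d_0(v)$. From now on we use the weights $w$. They satisfy (6), and
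$$d\le(1+\delta)d_0,\qquad 2d\le D\le4\alpha d.$$
Compute an approximator $R$ for $w$, and choose $T=O(\log n)$ with $4M(3/4)^T\le\delta$.

**The loop.** Start with $U=D$ and $A=V\setminus\{s\}$. While $A\ne\emptyset$:

1. Let $b=\sum_{v\in A}(\mathbf 1_v-\mathbf 1_s)/D(v)$.
2. Compute $f$ and $\phi$ by Lemma 4, and shift $\phi$ so that $\phi(s)=0$.
3. Replace $U$ by the labels from Lemma 5.
4. Remove from $A$ every $v$ with $\phi(v)\ge(1-4\delta)U(v)$.

At the end, output one supporting arc for each $v\ne s$.

**Running time.** Let $\mu(A)=\sum_{v\in A}d(v)/D(v)$. Among 1-Lipschitz functions vanishing at $s$, the function $d$ is pointwise largest. Hence $\|b\|=\mu(A)$ and $\phi\le d\le U$.

Lemma 4 gives $\operatorname{cost}(f)\le2\|b\|$. Conditioned on the earlier iterations, Lemmas 4 and 5 show that after step 3,
$$\mathbb E\,\langle b,U\rangle\le\operatorname{cost}(f)+4M(3/4)^T\|b\|\le\langle b,\phi\rangle+2\delta\|b\|.$$
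In other words,
$$\mathbb E\sum_{v\in A}\frac{U(v)-\phi(v)}{D(v)}\le2\delta\,\mu(A).$$
Every term is nonnegative, and a vertex that survives step 4 contributes more than $4\delta\,d(v)/D(v)$. So each iteration at least halves $\mu(A)$ in expectation.

Initially $\mu(A)\le n$, and a nonempty $A$ has $\mu(A)\ge1/(4\alpha)$. By Markov's inequality, the loop ends after $O(\log n)$ iterations w.h.p. Each iteration takes $\tilde O(m\varepsilon^{-2})$ work and $\tilde O(\varepsilon^{-2})$ depth.

**Correctness.** From the moment $v$ leaves $A$,
$$U(v)\le\frac{d(v)}{1-4\delta}<2d(v)\le D(v).$$
So at the end every $v\ne s$ has a supporting arc in $G$. Labels strictly decrease along these arcs, so they form a spanning tree rooted at $s$. By telescoping, the tree path from $v$ has $w$-length, and hence input length, at most
$$U(v)\le\frac{1+\delta}{1-4\delta}\,d_0(v).$$

Let $d^*(v)$ be the distance from $s$ in the input graph. If $d^*(v)>0$, then $d^*(v)\ge\omega$ and $d_0(v)\le(1+\delta)d^*(v)$. The stretch is then at most
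$$\frac{(1+\delta)^2}{1-4\delta}\le1+12\delta=1+\varepsilon.$$
If $d^*(v)=0$, then $d_0(v)\le\delta\omega$. The tree path then has input length less than $\omega$, so its input length is zero. This proves Theorem 1. ∎

## 8. Li's other theorems

The same lemmas give the remaining results stated in the introduction of [14], for arbitrary positive weights. Theorem 1 does not depend on this section, which uses a few more standard tools.

**Parallel transshipment** [14, Theorem 1.2]. Apply Lemma 4 with $\delta=\varepsilon/2$ and $T=1+\lceil\log_2n\rceil$. Route the residual $e$ on a minimum spanning tree, using Borůvka's algorithm and subtree sums.

This routing costs $\langle e,\psi\rangle$, where $\psi$ drops by the edge weight along each tree edge in the direction of its flow, and is constant along unused tree edges. No edge on the tree path between the ends of an edge $uv$ is heavier than $uv$, so $\psi$ is $n$-Lipschitz. The extra cost is thus at most $n\|e\|\le\delta\|b\|$.

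The resulting flow routes $b$ exactly at cost at most $(1+\varepsilon)\|b\|$, and $\|b\|$ is a lower bound on the optimum by (1). The work is $\tilde O(m\varepsilon^{-2})$ and the depth is $\tilde O(\varepsilon^{-2})$.

**Sequential transshipment** [14, Theorem 1.4]. Cohen's algorithm [5] computes the lists of the exact proxy $\rho=d$ for a random order. W.h.p. it takes $O(m\log^2n)$ time and the lists have length $O(\log n)$. Then $\alpha=O(\log^2n)$ and $R$ has $O(n\log^2n)$ nonzeros. The algorithm above runs in time $O((m\log^{10}n+n\log^{12}n)\,\varepsilon^{-2})$, which is within Li's bound.

**Embedding into $\ell_1$** [14, Theorem 1.3]. By Lemma 2(b), the columns of $R$ embed $d$ into $\ell_1$ with distortion $\tilde O(1)$. The difference of two columns has $\tilde O(1)$ nonzeros, so they also embed $d$ into $\ell_2$ with distortion $\tilde O(1)$. A random projection to $O(\log n)$ dimensions preserves all pairwise $\ell_2$ distances up to a constant factor w.h.p. [11]. Returning to $\ell_1$ loses a factor $O(\sqrt{\log n})$. The total work is $\tilde O(m)$ and the depth is $\tilde O(1)$.
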